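\documentclass[oneside]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\huge Stiffness and Resistance for Spin-Glass Ground States on General Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
\textbf{Abstract.} We study the Edwards--Anderson model with symmetric log-concave couplings, for example Gaussian ones. On every graph the mean domain wall energy is, up to a universal factor, the reciprocal of its density at zero, and a corresponding relation holds at every positive temperature. This proves, up to constants and in all dimensions, the assumption of droplet theory that the domain wall energy has a single scale. The density at zero plays the role of an effective resistance. On trees we determine when it diverges, and we deduce that coupling-independent boundary conditions produce only the natural ground states if and only if the maximal flow with capacities $J_e^2$ vanishes.

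\tableofcontents

\section{Introduction and Definitions}

Let $G=(V,E)$ be a connected, locally finite graph. For $B\subset V$ we write $\partial B$ for the set of edges between $B$ and its complement. The Edwards--Anderson model \cite{EA} has Hamiltonian $-\sum J_{xy}\sigma_x\sigma_y$, with i.i.d.\ couplings $J_{xy}$ of law $\nu$. Throughout, $\nu$ has an {\sl even, log-concave density} $f$. The centered Gaussian, uniform and two-sided exponential laws are examples.

B\"aumler \cite{Ba} proved that on a tree the ground state pair is unique exactly when $\inf_\Pi\sum_{e\in\Pi}|J_e|=0$, where $\Pi$ runs over the cutsets between the root and $\infty$, and that this is equivalent to recurrence. His proof uses a theorem of Lyons, Pemantle and Peres \cite{LPP}: on a tree with exponential capacities, the expected minimal cut is within a factor $2$ of the reciprocal of the resistance. He asked whether such connections persist on other graphs, in particular on lattices. There, frustration forces one to replace $|J_e|$ by the weights $J_{xy}\sigma_x\sigma_y$ of the ground state, which have both signs and are dependent. Our main theorem is an estimate of the same form for these weights, valid on every graph.

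To treat all boundary conditions together, define a {\sl finite system} to be a finite set $F$ of edges, a family $\C$ of subsets of $F$ that is closed under the symmetric difference $\sd$, and a homomorphism $\chi$ from $(\C,\sd)$ onto $\{-1,+1\}$. The members of $\C$ are called {\sl walls}. A wall is {\sl odd} if $\chi(C)=-1$ and {\sl even} otherwise. We put $\C^*=\C\setminus\{\emptyset\}$. There are three main examples.
\begin{itemize}
\item[(a)] $G$ is finite and the walls are the sets $\partial B$. A wall is odd if it separates two given vertices $a$ and $b$.
\item[(b)] $G$ is infinite, $\Lambda\subset V$ is finite and contains a root $0$, and the spins outside $\Lambda$ are $+1$. The walls are the sets $\partial B$ with $B\subset\Lambda$, and $\partial B$ is odd if $0\in B$. Any choice of boundary spins that is independent of $J$ reduces to this one by changing signs of couplings.
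\item[(c)] $G=(\Z/L\Z)^d$ with $L\ge3$, and $\Sigma$ is the set of the $L^{d-1}$ edges crossing one hyperplane. The even walls are the sets $\partial B$ and the odd walls are the sets $\partial B\sd\Sigma$. They describe periodic and antiperiodic boundary conditions, respectively.
\end{itemize}
For $u\in\R^F$ let $u(C)=\sum_{e\in C}u_e$, and let $u^C$ be obtained from $u$ by reversing the signs on $C$. A configuration is described by the wall $C$ across which its spins disagree, and its energy is $H(C)=-\sum_{e\in F}J^C_e$. Almost surely $H$ has a unique minimizer $C_0$, the {\sl ground state}. We set $w\coloneqq J^{C_0}$; in spin notation $w_{xy}=J_{xy}\sigma_x\sigma_y$. Since $H(C_0\sd C)-H(C_0)=2w(C)$, we call $w(C)\ge0$ the {\sl energy of the wall} $C$. The {\sl domain wall energy} is
\begin{equation*}
\Delta\coloneqq\tfrac12\Big(\min_{C\text{ odd}}H(C)-\min_{C\text{ even}}H(C)\Big),\qquad\text{so that}\qquad|\Delta|=\min_{C\text{ odd}}w(C)\ ,
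\end{equation*}
and $\E|\Delta|$ is the {\sl stiffness}. For $C\in\C^*$ we define
\begin{equation}\label{rho}
\rho(C)\coloneqq\lim_{\epsilon\downarrow0}\frac{\P(w(C)\le\epsilon)}{\epsilon}\ ,\qquad\qquad R\coloneqq\sum_{C\text{ odd}}\rho(C)\ .
\end{equation}
The limit exists by Lemma \ref{Lrho}. We call $R$ the {\sl spin-glass resistance}. For a path of $n$ edges from $a$ to $b$ it equals $2f(0)\,n$.

At inverse temperature $\beta$, let $Z_+$ and $Z_-$ be the sums of $e^{-\beta H}$ over the even and the odd walls. The {\sl domain wall free energy} is $\Delta_\beta=\frac1{2\beta}\log(Z_+/Z_-)$. We write $\langle\cdot\rangle$ for the Gibbs average on $\C$. Thus $\langle\chi\rangle=\tanh(\beta\Delta_\beta)$, which in example (a) is $\langle\sigma_a\sigma_b\rangle$.\\

The scaling theory of McMillan \cite{Mc}, Bray and Moore \cite{BM}, and Fisher and Huse \cite{FH} assumes that at length $L$ such energies have a single scale $L^\theta$, and that the rescaled law has a finite, positive density at $0$. Many of its predictions follow from the resulting estimate that a wall is thermally active with probability of order $T/L^\theta$. The rigorous results on $\Z^d$ closest to this are bounds on the variance of $\Delta$ and $\Delta_\beta$, see \cite{CG,ANSW}, and Chatterjee's large excitations with small energy per boundary edge \cite{Ch}. For the related theory of critical droplets see \cite{NS26}. We know of no earlier result that ties the density at $0$ to the typical size. Section 2 provides this link.

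Section 3 compares $R$ with electrical resistance. We do not determine the sign of $\theta$ or the number of ground states on any $\Z^d$ with $d\ge2$, and the comparison with random walks is proved only for special graphs.

\section{The main theorem}

We write $\kappa\coloneqq2\log2-1\approx0.386$.

\begin{theorem}\label{T1}
The following hold in every finite system.\newline
i) For every $\phi:\C^*\to[0,\infty)$ the function
\begin{equation*}
t\mapsto\P\big(w(C)\ge t\phi(C)\text{ for all }C\in\C^*\big)
\end{equation*}
is log-concave on $[0,\infty)$ and is at most $\exp\big(-t\sum_{C}\rho(C)\phi(C)\big)$.\newline
ii) We have $0<R<\infty$ and
\begin{equation*}
\frac{\kappa}{R}\le\E|\Delta|\le\frac1R\ ,\qquad\qquad2-e^{Rt}\le\P(|\Delta|>t)\le e^{-Rt}\quad\text{for all }t\ge0\ .
\end{equation*}
Moreover $|\Delta|$ has a density $p$ with $R\,\P(|\Delta|>t)\le p(t)\le2R$.\newline
iii) For every $\beta\in(0,\infty)$
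\begin{equation*}
\frac{\kappa}{\beta\,\E|\Delta_\beta|+\log2}\le\E\big[1-\langle\chi\rangle^2\big]\le\frac{1}{\beta\,\E|\Delta_\beta|}\ .
\end{equation*}
\end{theorem}

Part $i)$ says that a first moment estimate at infinitesimal energy already guarantees low-energy walls, with exponentially small failure probability. The upper bounds on the mean and on the tail in $ii)$ are equalities for a path with two-sided exponential couplings. Some assumption on $\nu$ is needed, as $R=0$ for a single edge whose coupling is bounded away from $0$.

The three parts are proved in sections \ref{s21}, \ref{s22} and \ref{s23}. Section \ref{s24} applies them to infinite graphs and lattices.

\subsection{Ground States, Cones and Log-Concavity}\label{s21}

We use the following theorem of Pr\'ekopa \cite{Pr}.

\begin{theorem}\label{TP}
If $\Psi:\R^k\times\R^l\to[0,\infty)$ is log-concave, then so is $y\mapsto\int\Psi(x,y)\,dx$.
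\end{theorem}

The map $J\mapsto J^C$ preserves $\mu\coloneqq\nu^F$, which is the usual gauge invariance. The wall $C$ minimizes $H$ if and only if $J^C$ lies in the convex cone
\begin{equation*}
\mathcal K\coloneqq\{u\in\R^F:u(C')\ge0\text{ for all }C'\in\C\}\ .
\end{equation*}
For any $\phi:\C^*\to\R$, not necessarily nonnegative, define
\begin{equation*}
\Gamma(\phi)\coloneqq|\C|\ \mu\big(\{u:u(C)\ge\phi(C)\text{ for all }C\in\C^*\}\big)\ .
\end{equation*}

\begin{lemma}\label{Lcone}
The law of $w$ is $|\C|\,\mu(\,\cdot\cap\mathcal K)$. The function $\Gamma$ is log-concave on $\R^{\C^*}$, and for $\phi\ge0$
\begin{equation}\label{Gam}
\Gamma(\phi)=\P\big(w(C)\ge\phi(C)\text{ for all }C\in\C^*\big)\ .
\end{equation}
\end{lemma}
\begin{proof}
The ground state is almost surely unique, so for a Borel set $A$
\begin{equation*}
\P(w\in A)=\sum_{C\in\C}\P(J^C\in A\cap\mathcal K)=|\C|\,\mu(A\cap\mathcal K)\ .
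\end{equation*}
This proves the first claim and (\ref{Gam}). The set of pairs $(u,\phi)$ with $u(C)\ge\phi(C)$ for all $C\in\C^*$ is convex. Its indicator times $\prod_ef(u_e)$ is therefore log-concave in $(u,\phi)$, and Theorem \ref{TP} applies.
\end{proof}

\begin{lemma}\label{Lrho}
The limits in (\ref{rho}) exist and are finite. For $\phi\ge0$, as $t\downarrow0$,
\begin{equation}\label{der}
\Gamma(t\phi)=1-t\sum_{C\in\C^*}\rho(C)\phi(C)+o(t)\ .
\end{equation}
If $C$ is a disjoint union of two nonempty walls, then $\rho(C)=0$.
\end{lemma}
\begin{proof}
The indicator vectors of two distinct walls $C,C'\in\C^*$ are linearly independent. Under $\mu$, both $u(C)$ and the pair $(u(C),u(C'))$ therefore have log-concave, hence bounded, densities. By Lemma \ref{Lcone}
\begin{equation}\label{two}
\P(w(C)\le\epsilon)=O(\epsilon)\ ,\qquad\P\big(w(C)\le\epsilon,\ w(C')\le\epsilon\big)=O(\epsilon^2)\ .
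\end{equation}
The constants depend on the system, which is fixed here. The function $\epsilon\mapsto\P(w(C)\ge\epsilon)=\Gamma(\epsilon\one_{\{C\}})$ is log-concave and is at least $1-O(\epsilon)$. It thus has a finite right derivative at $0$, which is $-\rho(C)$.

Inclusion--exclusion and (\ref{two}) now give (\ref{der}). The last claim follows from (\ref{two}), because both parts of $C$ have nonnegative energy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} i)]
By (\ref{Gam}) the function in question is $t\mapsto\Gamma(t\phi)$. Its logarithm is concave and vanishes at $0$. By (\ref{der}) the right derivative there is $-\sum_C\rho(C)\phi(C)$. A concave function lies below its tangent.
\end{proof}

\subsection{Domain Walls}\label{s22}

For the bounds in the other direction we evaluate $\Gamma$ at negative arguments. We begin with a statement on the real line.

\begin{lemma}\label{L1d}
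Let $X$ be a symmetric random variable without atoms such that $S(t)=\P(X\ge t)$ is log-concave on $\R$. Then $r\coloneqq-2S'(0)$ exists and lies in $(0,\infty)$. The inequalities of Theorem \ref{T1} ii) hold with $X$ and $r$ in place of $\Delta$ and $R$.
\end{lemma}
\begin{proof}
The concave function $\log S$ is finite near $0$, so $S$ has finite one-sided derivatives there. They agree because $S(t)+S(-t)=1$. Since $S(0)=\frac12$, concavity gives
\begin{equation*}
S(t)\le\tfrac12e^{-rt}\qquad\text{for all }t\in\R\ .
\end{equation*}
Letting $t\to-\infty$ shows that $r>0$. For $t\ge0$ we have $\P(|X|>t)=2S(t)=2-2S(-t)$, which gives both tail bounds. Integrating the upper one over $[0,\infty)$ and the lower one over $[0,r^{-1}\log2]$ gives $\kappa/r\le\E|X|\le1/r$.

The function $S$ is continuous, monotone and locally Lipschitz on $\{S>0\}$, so it is absolutely continuous. The ratio $-S'/S$ is nondecreasing and equals $r$ at $0$. Hence for almost every $t>0$
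\begin{equation*}
rS(t)\le-S'(t)=-S'(-t)\le rS(-t)\le r\ .
\end{equation*}
The density of $|X|$ is $-2S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} ii)]
Replacing $J$ by $J^C$ for an odd wall $C$ turns $\Delta$ into $-\Delta$, so $\Delta$ is symmetric. It has no atoms, since it always equals one of finitely many nonzero linear forms in $J$.

Let $t\in\R$, and let $\one_{\rm odd}$ be the indicator of the odd walls. By gauge invariance
\begin{equation*}
\Gamma(t\one_{\rm odd})=\sum_{C\in\C}\P\Big(J^C(C')\ge0\text{ for all even }C',\ \ J^C(C')\ge t\text{ for all odd }C'\Big)\ .
\end{equation*}
Recall that $2J^C(C')=H(C\sd C')-H(C)$. The first condition therefore says that $C$ minimizes $H$ among the walls of its own parity. Almost surely exactly one even and one odd wall do so. For the even one the second condition reads $\Delta\ge t$, and for the odd one it reads $-\Delta\ge t$. Thus
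\begin{equation*}
\Gamma(t\one_{\rm odd})=2\,\P(\Delta\ge t)\qquad\text{for all }t\in\R\ .
\end{equation*}
By Lemma \ref{Lcone} we may apply Lemma \ref{L1d} to $\Delta$, and (\ref{der}) shows that $r=R$.
\end{proof}

\subsection{Positive Temperature}\label{s23}

For $\phi:\C\to\R$ put
\begin{equation*}
\Gamma_\beta(\phi)\coloneqq\E\sum_{C\in\C}\frac{e^{-\beta H(C)}}{\sum_{C'\in\C}e^{-\beta H(C')+\phi(C\sd C')}}\ .
\end{equation*}

\begin{lemma}\label{Lbeta}
The function $\Gamma_\beta$ is log-concave on $\R^{\C}$.
\end{lemma}
\begin{proof}
The term with index $C$ is the reciprocal of $\sum_{C''}\exp(-2\beta J^C(C'')+\phi(C''))$. By gauge invariance
\begin{equation*}
\Gamma_\beta(\phi)=|\C|\int\Big(\sum_{C\in\C}e^{-2\beta u(C)+\phi(C)}\Big)^{-1}\prod_{e\in F}f(u_e)\,du\ .
\end{equation*}
A sum of exponentials of linear forms is log-convex. So the integrand is log-concave in $(u,\phi)$, and Theorem \ref{TP} applies.
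\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} iii)]
Let $Y$ be independent of $J$ with the logistic law $\P(Y\ge t)=1/(1+e^t)$, so that $\E|Y|=2\log2$. The variable $X=2\beta\Delta_\beta+Y$ is symmetric and has no atoms. Since $(Z_+,Z_-)$ and $(Z_-,Z_+)$ have the same law,
\begin{equation*}
\P(X\ge t)=\E\,\frac{Z_+}{Z_++e^tZ_-}=\tfrac12\,\Gamma_\beta(t\one_{\rm odd})\ .
\end{equation*}
Hence Lemma \ref{L1d} applies to $X$, with
\begin{equation*}
r=2\,\E\,\frac{Z_+Z_-}{(Z_++Z_-)^2}=\tfrac12\,\E\big[1-\langle\chi\rangle^2\big]\ .
\end{equation*}
Jensen's inequality and the triangle inequality give $2\beta\E|\Delta_\beta|\le\E|X|\le2\beta\E|\Delta_\beta|+2\log2$. Combining this with $\kappa\le r\,\E|X|\le1$ finishes the proof.
\end{proof}

Lemma \ref{Lbeta} also shows that, for any function of the overlap field, the fluctuations between samples are at most the thermal ones.

\begin{corollary}\label{CGG}
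Let $\phi:\C\to\R$. Let $C^1,C^2,C^3$ be independent samples from the Gibbs measure and put $\phi_{ij}=\phi(C^i\sd C^j)$. Then
\begin{equation}\label{GG}
2\,\E\langle\phi_{12}\phi_{13}\rangle\le\E\langle\phi_{12}^2\rangle+\big(\E\langle\phi_{12}\rangle\big)^2\ .
\end{equation}
In particular $\operatorname{Var}\langle\phi_{12}\rangle\le\E\big[\langle\phi_{12}^2\rangle-\langle\phi_{12}\rangle^2\big]$.
\end{corollary}
\begin{proof}
The function $g(t)=\Gamma_\beta(t\phi)$ satisfies $g(0)=1$, $g'(0)=-\E\langle\phi_{12}\rangle$ and $g''(0)=2\E\langle\phi_{12}\phi_{13}\rangle-\E\langle\phi_{12}^2\rangle$. Log-concavity gives $g''(0)\le g'(0)^2$, which is (\ref{GG}). The second claim follows from $\langle\phi_{12}\phi_{13}\rangle\ge\langle\phi_{12}\rangle^2$.
\end{proof}

With equality, (\ref{GG}) is one of the Ghirlanda--Guerra identities \cite{GG}. These hold in the infinite-volume limit and for particular $\phi$, whereas (\ref{GG}) holds in finite volume and for all $\phi$.

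\subsection{Infinite Graphs and Lattices}\label{s24}

Let $G$ be infinite and let $\Lambda_n\uparrow V$ be finite sets containing $0$. In example (b) with $\Lambda=\Lambda_n$, let $R_n$ be the spin-glass resistance and let
\begin{equation}\label{Kn}
K_n\coloneqq\min\{w(\partial B):0\in B\subset\Lambda_n\}
\end{equation}
be the minimal cut around the root, measured with the weights of the ground state.

\begin{corollary}\label{C01}
The following are equivalent:\newline
i) $\E K_n\to0$\newline
ii) $K_n\to0$ in probability\newline
iii) $\inf_{\epsilon>0}\liminf_n\P(K_n\le\epsilon)>0$\newline
iv) $R_n\to\infty$
\end{corollary}
\begin{proof}
Clearly $i)\Rightarrow ii)\Rightarrow iii)$. Theorem \ref{T1} $ii)$ gives $\P(K_n\le\epsilon)\le2R_n\epsilon$ and $\E K_n\le1/R_n$. Hence $iii)\Rightarrow iv)\Rightarrow i)$.
\end{proof}

The next corollary is the scaling statement mentioned in the introduction. It follows from Theorem \ref{T1} $ii)$ because $R\,\E|\Delta|\in[\kappa,1]$.

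\begin{corollary}\label{Cscal}
In example (c), for all $d$ and $L$, the variable $|\Delta|/\E|\Delta|$ has a density $q$ with
\begin{equation*}
\kappa\,(2-e^s)\le q(s)\le2\qquad\text{and}\qquad\int_s^\infty q\le e^{-\kappa s}\qquad\text{for all }s\ge0\ .
\end{equation*}
\end{corollary}

So the median of $|\Delta|$, its $L^p$ norms for $1\le p<\infty$ and the reciprocal of its density at $0$ are comparable, uniformly in $d$ and $L$. If one of them defines a stiffness exponent, then all of them define the same one.

Part of this holds for any family of walls, such as the system-size excitations. If $M$ is the least energy of a wall in the family, then Theorem \ref{T1} $i)$ gives
\begin{equation*}
\P(M\ge kt)\le\P(M\ge t)^k\qquad\text{for }k\ge1\ .
\end{equation*}
Thus, if a fixed positive fraction of the samples has such an excitation of bounded energy, then $M$ has a uniform exponential tail.\\

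Fisher and Huse \cite{FH} argued that droplets of size $r$ cost at most order $r^{(d-1)/2}$. For differences between boundary conditions this is a known variance bound \cite{CG}. We now prove it for connected excitations of a single ground state.

\begin{theorem}\label{Tdrop}
Let $\nu$ be the standard Gaussian law and consider example (b). Let $A_1,\dots,A_m\subset\Lambda$ contain $0$ and have disjoint edge boundaries, with union $U$. For $t>0$, with probability at least $1-e^{-t\sqrt{2/\pi}}$ there is a connected set $B\subset\Lambda$ with $0\in B$, $\partial B\cap U\ne\emptyset$ and
\begin{equation*}
w(\partial B)\le t\,\sqrt{|\partial B\cap U|/m}\ .
\end{equation*}
In particular, if $G=\Z^d$ and $\Lambda\supset[-2r,2r]^d$ for an integer $r\ge1$, then with at least this probability some connected set containing $0$ and reaching distance $r$ has energy at most $t\sqrt{2d}\,(4r)^{(d-1)/2}$.
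\end{theorem}
\begin{proof}
Fix $\Pi=\partial A_k$ and condition on the couplings outside $\Pi$. Reversing the signs on $\Pi$ reverses the ground state on $A_k$. So the two subsets of $\R^\Pi$ on which $\sigma_0=+1$ and $\sigma_0=-1$ both have Gaussian measure $\frac12$.

By the Gaussian isoperimetric inequality \cite{Bo}, the Euclidean $\epsilon$-neighborhood of a set of measure $\frac12$ has measure at least $\Phi(\epsilon)$, where $\Phi$ is the standard normal distribution function. Hence, with probability at least $2\Phi(\epsilon)-1$, there is a $J'$ that agrees with $J$ outside $\Pi$, satisfies $\|J'-J\|_2\le\epsilon$, and has a ground state $\sigma'$ with $\sigma'_0=-\sigma_0$.

On this event the set $B=\{x:\sigma_x\ne\sigma'_x\}$ contains $0$, and $\sum_{\partial B}J'_{xy}\sigma_x\sigma_y\le0$. By the Cauchy--Schwarz inequality $w(\partial B)\le\epsilon\sqrt{|\partial B\cap\Pi|}$. Take a union bound over $B$, divide by $\epsilon$ and let $\epsilon\to0$. This gives
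\begin{equation*}
\sum_{B\ni0}\rho(\partial B)\sqrt{|\partial B\cap\partial A_k|}\ge\sqrt{2/\pi}\ .
\end{equation*}
By the last claim of Lemma \ref{Lrho} only connected sets contribute. Averaging over $k$ and using the concavity of the square root, we obtain
\begin{equation*}
\sum_{B\ni0\text{ connected}}\rho(\partial B)\sqrt{|\partial B\cap U|/m}\ge\sqrt{2/\pi}\ .
\end{equation*}
Now apply Theorem \ref{T1} $i)$ with $\phi(\partial B)=\sqrt{|\partial B\cap U|/m}$ for connected $B\ni0$, and $\phi=0$ otherwise. Any $B$ with $w(\partial B)<t\phi(\partial B)$ has the required properties.

On $\Z^d$ take $A_k=[-k,k]^d$ for $r\le k<2r$. Then $m=r$ and $|U|\le2d\,r\,(4r)^{d-1}$.
\end{proof}

The theorem gives no upper bound on the diameter of $B$ other than $B\subset\Lambda$.

\section{Dependence of the resistance on the graph}

In section \ref{s31} we give two situations in which the spin-glass resistance dominates the electrical one. In section \ref{s32} we find the exact condition for $R_n\to\infty$ on trees. It is strictly weaker than recurrence.

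\subsection{Comparison with electrical networks}\label{s31}

In example (a) we write $R(a,b)$ for the spin-glass resistance, and $\mathrm{Resist}(a,b)$ for the effective resistance when every edge has resistance $1$.

We call a symmetric random variable $X$ {\sl unimodal} if $t\mapsto\P(|X|>t)$ is convex on $(0,\infty)$. This class is closed under independent sums, by a theorem of Wintner, see \cite{DJ}. For independent $X,Y$ it is also closed under
\begin{equation*}
X*Y\coloneqq\operatorname{sign}(XY)\min(|X|,|Y|)=\tfrac12\big(|X+Y|-|X-Y|\big)\ ,
\end{equation*}
since a product of nonnegative, nonincreasing convex functions is convex.

\begin{theorem}\label{Tel}
i) If $G$ is a series-parallel network with terminals $a$ and $b$, then $R(a,b)\ge2f(0)\,\mathrm{Resist}(a,b)$.\newline
ii) If $f(x)=\frac12e^{-|x|}$, then on every finite connected graph
\begin{equation*}
\sum_{(x,y)\in E}R(x,y)\ge|V|-1=\sum_{(x,y)\in E}\mathrm{Resist}(x,y)\ .
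\end{equation*}
\end{theorem}
\begin{proof}
$i)$ A single edge has $\Delta=J_e$ and $R=2f(0)$. Two networks in series have $\Delta=\Delta_1*\Delta_2$, and two networks in parallel have $\Delta=\Delta_1+\Delta_2$. So $\Delta$ is always unimodal, and in series $R=R_1+R_2$.

In parallel, let $f_i$ be the bounded density of $\Delta_i$, and let $L_i$ have density $\ell_i(x)=\frac12R_ie^{-R_i|x|}$. Both $f_i$ and $\ell_i$ decrease in $|x|$. By Theorem \ref{T1} $ii)$, $|\Delta_i|$ is stochastically smaller than $|L_i|$. Therefore
\begin{equation*}
R=2\,\E f_2(\Delta_1)\ge2\,\E f_2(L_1)=2\,\E\ell_1(\Delta_2)\ge2\,\E\ell_1(L_2)=\frac{R_1R_2}{R_1+R_2}\ .
\end{equation*}
The claim follows by induction.

$ii)$ The equality is Foster's theorem. For the terminals of an edge $e=(x,y)$ we have $\Delta=J_e+D_e$, where $D_e$ does not depend on $J_e$. Hence
\begin{equation*}
R(x,y)=\E e^{-|D_e|}=\P(|J_e|>|D_e|)\ .
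\end{equation*}
This is the probability that reversing the sign of $J_e$ changes the ground state, that is, that reversing the sign of $w_e$ takes $w$ out of $\mathcal K$.

Given the absolute values of the couplings, Lemma \ref{Lcone} shows that the sign vector of $w$ is uniform on a subset of $\{-1,+1\}^E$ of density $2^{-(|V|-1)}$. By the edge-isoperimetric inequality of the cube \cite{Ha}, a uniform point of a subset of density $2^{-k}$ has on average at least $k$ neighbors outside that subset.
\end{proof}

\subsection{Trees with invisible ground states}\label{s32}

Let $G$ be an infinite tree with root $0$. As in \cite{Ba}, $|x|$ is the distance from $x$ to the root, $x\to y$ means that $y$ is a child of $x$, and the two {\sl natural} ground states are those in which every edge is satisfied. For $y\ne0$ let $e_y$ be the edge from $y$ to its parent. A {\sl unit flow} is a function $\vartheta:E\to[0,\infty)$ with $\sum_{0\to y}\vartheta(e_y)=1$ and $\vartheta(e_x)=\sum_{x\to y}\vartheta(e_y)$ for $x\ne0$.

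The non-natural ground states of \cite{Ba} are constructed by looking at the couplings. In the metastate approach \cite{AW,NS96} one is interested in the states that arise from boundary conditions chosen without this knowledge. So let $\sigma^n$ be the ground state in $\Lambda_n=\{x:|x|<n\}$ for boundary spins that are independent of $J$, and let $K_n$ be as in (\ref{Kn}).

\begin{theorem}\label{Ttree}
The following are equivalent:\newline
i) For every edge $e$, $\P(e\text{ is unsatisfied in }\sigma^n)\to0$\newline
ii) $K_n\to0$ in probability, or equivalently $R_n\to\infty$\newline
iii) $\inf\{\sum_{e\in\Pi}J_e^2:\Pi\text{ a cutset between }0\text{ and }\infty\}=0$ almost surely\newline
iv) There is no unit flow $\vartheta$ with $\sum_e\vartheta(e)^{3/2}<\infty$
\end{theorem}

The link between concave recursions on trees and nonlinear capacities is due to Pemantle and Peres \cite{PP}, who treat the Ising model at positive temperature. We need the following simple instance. Let $\psi(s)=\E\min(J_e^2,s)$, which is concave.

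\begin{lemma}\label{Lflow}
Let $\delta>0$. Suppose that for infinitely many $n$ there are numbers $m_y\in[0,\E J_e^2]$, $0<|y|\le n$, such that the sums $s_x=\sum_{x\to y}m_y$ satisfy $s_0\ge\delta$, and $m_x\le\psi(s_x)$ for $0<|x|<n$. Then iv) fails.
\end{lemma}
\begin{proof}
There is a $c>0$ with $\psi(s)\le s/(1+c\sqrt s)^2$ for all $s\ge0$. For $s\le4\E J_e^2$ this follows from
\begin{equation*}
s-\psi(s)\ge\tfrac34s\,\P\big(|J_e|\le\tfrac12\sqrt s\big)\ge2c\,s^{3/2}\ ,
\end{equation*}
valid for small $c$. For larger $s$ it follows from $\psi\le\E J_e^2$, once $4c^2\,\E J_e^2\le1$.

Fix $n$, and let flow split at each vertex in proportion to the numbers $m_y$ of its children. For $m_x>0$ let $\mathcal E_x$ be the value of $\sum\vartheta^{3/2}$ for one unit of flow that enters through $e_x$ and runs to level $n$. We claim that $\mathcal E_x\le1/(c\sqrt{m_x})$. At level $n$ this holds because $c^2m_x\le1$. Inductively,
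\begin{equation*}
\mathcal E_x=1+\sum_{x\to y,\ m_y>0}\Big(\frac{m_y}{s_x}\Big)^{3/2}\mathcal E_y\le1+\frac1{c\sqrt{s_x}}\le\frac1{c\sqrt{m_x}}\ .
\end{equation*}
The same computation at the root gives a unit flow to level $n$ with $\sum\vartheta^{3/2}\le1/(c\sqrt\delta)$. Take a pointwise limit along a subsequence and use Fatou's lemma.
\end{proof}

We also use Birnbaum's comparison \cite{Bi}. Let $(X_i)$ and $(Y_i)$ be finite families of independent, symmetric, unimodal variables. If each $|X_i|$ is stochastically smaller than $|Y_i|$, then $|\sum X_i|$ is stochastically smaller than $|\sum Y_i|$. Indeed, $\P(|x+W|>t)$ increases in $|x|$ for unimodal $W$, so the summands can be replaced one at a time.

\begin{proof}[Proof of Theorem \ref{Ttree}]
Fix $n$ and condition on the boundary spins. Minimizing over the descendants of $x$ leaves an energy of the form $\text{const}-h_x\sigma_x$, where
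\begin{equation}\label{rec}
h_x=\sum_{x\to y}g_y\ ,\qquad g_y=J_{e_y}*h_y\ \text{ if }|y|<n\ ,\qquad g_y=\pm J_{e_y}\ \text{ if }|y|=n\ .
\end{equation}
All these variables are symmetric and unimodal, the summands of $h_x$ are independent, and $K_n=|h_0|$.

$iv)\Rightarrow ii)$: Put $m_y=\E g_y^2$. Then $s_x=\E h_x^2$, and $m_x=\E\psi(h_x^2)\le\psi(s_x)$ by Jensen's inequality. Lemma \ref{Lflow} gives $\E K_n^2\to0$.

$iv)\Rightarrow iii)$: Let $m_y$ be the expected maximal flow through $e_y$ to level $n$, with capacities $J_e^2$. Again $m_x\le\psi(s_x)$, so $s_0\to0$. By the max-flow min-cut theorem, $s_0$ is an upper bound for the expectation of the infimum in $iii)$.

For the converse implications let $\vartheta$ be a unit flow with $\mathcal E\coloneqq\sum_e\vartheta(e)^{3/2}<\infty$.

$iii)\Rightarrow iv)$: Call $e$ weak if $J_e^2<\epsilon\vartheta(e)$, and let $N$ be the sum of $\vartheta(e)$ over the weak edges. Then $\E N\le2f(0)\sqrt\epsilon\,\mathcal E<1$ for small $\epsilon$. Every cutset $\Pi$ carries flow at least $1$, so $\sum_\Pi J_e^2\ge\epsilon(1-N)$. The right side is positive with positive probability, so $iii)$ fails.

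$ii)\Rightarrow iv)$: For $|y|=n$ let the $\tilde h_y$ be independent centered Gaussians of variance $\epsilon\vartheta(e_y)$, independent of $J$. Put $\tilde g_y=J_{e_y}*\tilde h_y$ for $0<|y|\le n$, and $\tilde h_x=\sum_{x\to y}\tilde g_y$ for $|x|<n$.

We apply Birnbaum's comparison inductively in two ways. Since $|\tilde g_y|\le|g_y|$ at level $n$, the variable $|\tilde h_0|$ is stochastically smaller than $|h_0|$. Since $|\tilde g_y|\le|\tilde h_y|$ and $\vartheta$ is a flow, each $|\tilde h_y|$ is stochastically smaller than the modulus of a centered Gaussian of variance $\epsilon\vartheta(e_y)$. Hence
\begin{equation*}
\E\tilde h_y^2-\E\tilde g_y^2\le\E\big[\tilde h_y^2\,\one\{|J_{e_y}|<|\tilde h_y|\}\big]\le2f(0)\,\E|\tilde h_y|^3\le4f(0)\big(\epsilon\vartheta(e_y)\big)^{3/2}\ .
\end{equation*}
The variances at level $n$ add up to $\epsilon$. Subtracting all the losses, we get for small $\epsilon$ and every $n$
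\begin{equation*}
\E h_0^2\ge\E\tilde h_0^2\ge\epsilon-4f(0)\,\epsilon^{3/2}\mathcal E\ge\epsilon/2\ .
\end{equation*}
As $|h_0|\le\sum_{0\to y}|J_{e_y}|$, which is square integrable, there is a $\delta>0$ with
\begin{equation}\label{low}
\P(|h_0|>\delta)\ge\delta\qquad\text{for all }n\ .
\end{equation}
So $ii)$ fails.

$i)\Leftrightarrow iv)$: Let $x\to y$ with $|y|<n$, and let $h'$ be the field exerted on $x$ by its side of $e_y$. The variables $h'$, $J_{e_y}$ and $h_y$ are independent. Up to null sets, $e_y$ is unsatisfied exactly when their product is negative and $J_{e_y}$ is the smallest of them in modulus. Thus
\begin{equation}\label{uns}
\P(e_y\text{ is unsatisfied in }\sigma^n)=\tfrac12\,\P\big(|J_{e_y}|<\min(|h'|,|h_y|)\big)\ .
\end{equation}
If $iv)$ holds, then it also holds for the subtree rooted at $y$. So $h_y\to0$ in probability, and (\ref{uns}) tends to $0$.

If $iv)$ fails, the flow $\vartheta$ cannot follow a single ray. Some $x$ therefore has two children $y,z$ that receive positive flow. The bound (\ref{low}) applies to the subtrees rooted at $y$ and $z$. Since $h'$ is the sum of $g_z$ and an independent symmetric variable, $\P(|h'|>t)\ge\frac12\P(|J_{e_z}|>t)\,\P(|h_z|>t)$. Hence (\ref{uns}) stays bounded away from $0$.
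\end{proof}

\begin{corollary}
Let $G$ be a spherically symmetric tree with $\Theta(n^{d-1})$ vertices at level $n$, where $d\ge1$ is real. Then i) of Theorem \ref{Ttree} holds if and only if $d\le3$. For $2<d\le3$ there are almost surely infinitely many ground states, yet coupling-independent boundary conditions produce only the natural ones.
\end{corollary}
\begin{proof}
A level with $N$ edges contributes at least $N^{-1/2}$ to $\sum\vartheta^{3/2}$, with equality for the flow that splits evenly. So $iv)$ holds if and only if $\sum n^{-(d-1)/2}=\infty$.

For $d>2$ the tree is transient. By \cite[Theorem 2.1 and Corollary 2.3]{Ba}, a transient tree almost surely has infinitely many ground states whenever $\nu((-\epsilon,\epsilon))=\Theta(\epsilon)$, which is the case here.
\end{proof}

\section{Open problems}

Three questions are left open.\\

\noindent
Is there a constant $c(\nu)>0$ such that $R(a,b)\ge c(\nu)\,\mathrm{Resist}(a,b)$ on every finite graph? Theorem \ref{Tel} is our evidence for this. By Corollary \ref{C01} it would imply that the stiffness vanishes on every recurrent graph.\\

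\noindent
On trees, $R_n\to\infty$ is equivalent to the limiting ground state pair being the same for all coupling-independent boundary conditions. Does $R_n\to\infty$ imply this on every graph of bounded degree?\\

\noindent
By Corollary \ref{Cscal}, the laws of $\Delta/\E|\Delta|$ on $(\Z/L\Z)^d$ are tight, and all their limit points have the properties assumed in droplet theory. Do these laws converge as $L\to\infty$, and does $\log\E|\Delta|/\log L$ converge?

\end{document}
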